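\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newtheorem{result}{Result}

\begin{document}

\title{\bf Non-Spherical Apparent Horizon and Laws of Thermodynamics in Bianchi I Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermodynamics of Bianchi type I universes is usually formulated on the Hubble sphere, which is not marginally trapped when shear is present. We formulate it on the actual apparent horizon, a convex non-spherical surface. For arbitrary shear, its area satisfies the sharp bounds $4\pi/H^2\le A\le3/(2\rho)$. In every locally rotationally symmetric model, the first law holds with a positive entropy production term, and the generalized second law holds under the null energy condition. If no axis contracts, the generalized second law holds for every equation of state, including phantom energy, at the temperature fixed by the first law. It can fail at the customary temperature $H/2\pi$. Both laws also hold for every equation of state in triaxial models whose expansion rates differ by at most $H/10$. The results apply to generalized holographic and Ricci dark energy for all parameter values.
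\end{abstract}

\section{Introduction}

Supernova observations show that the cosmic expansion is speeding up \cite{sn}, an effect attributed to dark energy (DE). Holographic models relate the DE density to a length $L$ through $3c^2/(8\pi L^2)$, following the bound of Cohen et al. \cite{ckn}. Gao et al. \cite{gao} built $L$ from the Ricci scalar. Xu et al. \cite{xu} combined the Hubble and Ricci scales into generalized holographic (GHDE) and generalized Ricci (GRDE) models. Such models can become phantom, so a law that covers all of them cannot rest on an energy condition.

Horizon thermodynamics is well understood in the FRW universe. Building on Jacobson's work \cite{jac}, Cai and Kim \cite{ck} connected the Friedmann equations with the first law on the apparent horizon. The generalized second law of thermodynamics (GSLT) holds there for any equation of state when the fluid has the horizon temperature \cite{wang,jamil}. Eling et al. \cite{egj} showed, for local causal horizons, that shear can be interpreted as internal entropy production.

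Sharif and Khanum \cite{sk} examined the GSLT in the Bianchi I (BI) universe. The work closest to ours is that of Sharif and Saleem \cite{ss}. They considered locally rotationally symmetric (LRS) models with $a_1=a_2^m$, containing GHDE or GRDE, and reported both laws on a sphere of radius $1/H$. Their fluid volume is comoving, so their GSLT amounts to $\dot H\le0$. Li et al. \cite{li} kept this ansatz, allowed anisotropic pressure and found violations at a Ricci-type radius. These studies describe the boundary by a single radius. However, no round sphere in a homogeneous slice is marginally trapped when there is shear.

General results on horizons do not settle the matter. The area laws of \cite{hay,be} need the null energy condition as well as hypotheses on the horizon itself. The standard area bounds concern stable marginal surfaces, whereas cosmological ones are unstable (see \cite{booth,sen} on unstable surfaces). In FRW models, marginal surfaces correspond to surfaces of constant mean curvature \cite{fho}. In BI models, they correspond to surfaces whose mean curvature is a prescribed function of the normal. Existence and uniqueness then follow from theorems of Guan and Guan, G\'alvez and Mira, and Bueno et al. \cite{gg,gm,bgm}. To our knowledge, the area bounds and the thermodynamics of this horizon are new.

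Section \textbf{2} identifies the horizon and bounds its area. Section \textbf{3} derives the first law, proves the GSLT for LRS and triaxial models and applies it to GHDE and GRDE. The final section summarizes the results and states what remains open.

\section{Apparent Horizon and Its Area in BI Models}

We set $G=1$ and take the general BI line element
\begin{equation}
ds^2=-dt^2+a_1^2(t)dx_1^2+a_2^2(t)dx_2^2+a_3^2(t)dx_3^2 .
\end{equation}
Let $H_i=\dot a_i/a_i$, $K=\mathrm{diag}(H_1,H_2,H_3)$, $\Theta=3H=\tr K$ and $2\sigma^2=\sum(H_i-H)^2$. For a comoving perfect fluid, the field equations are
\begin{gather}
16\pi\rho=\Theta^2-|K|^2=6H^2-2\sigma^2,\label{con}\\
\dot H_i+\Theta H_i=4\pi(\rho-p),\qquad \dot\rho+\Theta(\rho+p)=0 .\label{ev}
\end{gather}
Throughout, $\rho>0$ and $H>0$, while $p(t)$ is arbitrary. We impose no relation between the scale factors. Indeed, by Eq.(\ref{ev}), the ansatz $a_1=a_2^m$ with $m\ne1$ would force $p=\rho$.

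\subsection{Existence and Uniqueness}

Each slice $t=\mathrm{const}$ is Euclidean in the coordinates $X_i=a_ix_i$. Let $\Sigma$ be a closed connected embedded surface in it, with outward unit normal $\nu$, shape operator $\Pi$ and principal curvatures $\kappa_1,\kappa_2$. The null normals $\partial_t\pm\nu$ have expansions $F(\nu)\pm(\kappa_1+\kappa_2)$, where
\begin{equation}
F(\nu)=\Theta-K_{\nu\nu}=\sum_i(\Theta-H_i)\nu_i^2,\qquad K_{\nu\nu}=\nu\cdot K\nu .
\end{equation}
Equation (\ref{con}) gives $\Theta>|H_i|$, so $F>0$. Since $\kappa_1+\kappa_2$ is positive somewhere, only the ingoing expansion can vanish identically. The horizon equation is therefore
\begin{equation}\label{hor}
\kappa_1+\kappa_2=F(\nu).
\end{equation}
A round sphere solves it only if $F$ is constant, that is, if $\sigma=0$.

We use three known theorems on Eq.(\ref{hor}), for a smooth positive function $F$ on the unit sphere $S^2$.
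\begin{itemize}
\item If $F(-\nu)=F(\nu)$, there is a closed strictly convex solution, with $\kappa_1,\kappa_2>0$ \cite{gg}.
\item Every immersed solution of genus zero is a translate of this one \cite{gm}.
\item If $F$ is invariant under the three coordinate reflections, every closed embedded solution is also such a translate \cite[Section 2.3]{bgm}.
\end{itemize}
All three apply here. From now on $\Sigma$ is the solution with its centroid at the origin, and we call it the apparent horizon. By uniqueness, it inherits every orthogonal symmetry of $F$. Its area is $A$ and it encloses a volume $V$.

We parametrize $\Sigma$ by $\nu\in S^2$ and use the support function $h=X\cdot\nu$. For a function $\psi$ on $S^2$, put $s(\psi)=\nabla^2_{S^2}\psi+\psi I$. Then $s(h)=\Pi^{-1}$ and $dA=d\omega/(\kappa_1\kappa_2)$, where $d\omega$ is the solid angle. A variation $\delta h=\psi$ changes $\kappa_1+\kappa_2$ by $-\cL\psi$, where
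\begin{equation}
\cL\psi=\tr\big(\Pi^2s(\psi)\big).
\end{equation}
It changes the area and the volume by
\begin{equation}\label{var}
A_\psi=\int F\psi\,dA=\int h\,\tr s(\psi)\,d\omega,\qquad V_\psi=\int\psi\,dA .
\end{equation}

Han, Nadirashvili and Yuan \cite{hny} proved that a solution of a uniformly elliptic equation $a^{ij}\partial_i\partial_j\psi=0$ in $\mathbb R^3$ which is homogeneous of degree one is linear. Taking $a=\Pi^2+\nu\otimes\nu$, we see that the kernel of $\cL$ is spanned by the $\nu_i$. An elliptic scalar operator of this kind has index zero, so $\cL$ is invertible on even functions. By the implicit function theorem, $h$ depends smoothly on the $H_i$, and hence on $t$.

\subsection{Holographic Bound}

Let $K_T$ be the restriction of $K$ to the tangent plane and let $Z=K\nu-K_{\nu\nu}\nu$. The tensor $\chi=K_T-\Pi$ is traceless by Eq.(\ref{hor}). It is the shear of the ingoing light rays. Since $|K|^2=|K_T|^2+2|Z|^2+K_{\nu\nu}^2$, Eq.(\ref{con}) becomes
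\begin{equation}\label{split}
16\pi\rho=F^2+2FK_{\nu\nu}-|K_T|^2-2|Z|^2 .
\end{equation}
On $\Sigma$ we have $\dv Z=\tr(K_T\Pi)-FK_{\nu\nu}$ and $F^2=|\Pi|^2+2\kappa_1\kappa_2$. Adding $|\chi|^2$ to Eq.(\ref{split}) therefore gives
\begin{equation}\label{gauss}
|\Pi|^2=8\pi\rho+\tfrac12|\chi|^2-\kappa_1\kappa_2+|Z|^2+\dv Z .
\end{equation}
Also $\nabla F=-2\Pi Z$, so the standard identity $\Delta\nu+|\Pi|^2\nu=\nabla(\kappa_1+\kappa_2)$ reads
\begin{equation}\label{jacobi}
\Delta\nu_i+2Z\cdot\nabla\nu_i+|\Pi|^2\nu_i=0 .
\end{equation}

We now combine the symmetrization of Galloway and Schoen \cite{gs}, applied to surfaces of prescribed mean curvature in \cite{bgm}, with Hersch's conformal test functions \cite{her}. The part of $\Sigma$ in the positive octant is a triangle with three right angles. Map it conformally onto the corresponding octant of $S^2$, vertex to vertex, and extend the map by reflection. This gives a conformal diffeomorphism $(f_1,f_2,f_3):\Sigma\to S^2$ with $f_i=0$ on the curve $\nu_i=0$.

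Strict convexity makes the zero of $\nu_i$ simple, so $g_i=f_i/\nu_i$ is smooth. Multiply Eq.(\ref{jacobi}) by $g_i^2\nu_i$, insert Eq.(\ref{gauss}) and integrate by parts. The outcome is
\begin{equation*}
\int\Big[|\nabla f_i|^2+\big(\kappa_1\kappa_2-8\pi\rho-\tfrac12|\chi|^2\big)f_i^2\Big]dA
=\int\nu_i^2|\nabla g_i-g_iZ|^2dA\ge0 .
\end{equation*}
Here $\sum f_i^2=1$, $\sum\int|\nabla f_i|^2dA=8\pi$ by conformality, and $\int\kappa_1\kappa_2\,dA=4\pi$. Summing over $i$, we obtain
\begin{equation}\label{upper}
8\pi\rho A+\tfrac12\int|\chi|^2dA\le12\pi .
\end{equation}

The Codazzi equation gives $\dv\Pi=-2\Pi Z$, while $\dv K_T=-FZ-\Pi Z$. Hence $\dv\chi=-(FI-\Pi)Z$, and $FI-\Pi$ is positive definite. If $\chi\equiv0$, then $Z\equiv0$. Every direction is then an eigenvector of $K$, so $\sigma=0$.

For a lower bound, note that $\kappa_1\kappa_2\le F^2/4$ and that the mean of $F$ over $S^2$ is $2H$. Jensen's inequality gives $A\ge\int4F^{-2}d\omega\ge4\pi/H^2$, strictly unless $F$ is constant. We have proved the following.

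\begin{result}
Every homogeneous slice of an expanding BI universe with $\rho>0$ contains exactly one closed connected embedded marginal surface, up to translation. It is strictly convex and
\begin{equation}\label{bounds}
\frac{4\pi}{H^2}\le A\le\frac{3}{2\rho}=\frac{4\pi}{H^2-\sigma^2/3}.
\end{equation}
Each inequality is an equality if and only if $\sigma=0$.
\end{result}

\section{The First Law and the Generalized Second Law}

We first find how the horizon moves. Put $N=8\pi(\rho+p)$. At fixed $\nu$, Eq.(\ref{ev}) gives $\dot F=-\Theta F+16\pi\rho-N$. Differentiating Eq.(\ref{hor}), we get
\begin{equation}\label{hdot}
\cL\dot h=\Theta F-16\pi\rho+N .
\end{equation}
We also need
\begin{equation}\label{three}
\cL h=F,\qquad\cL1=|\Pi|^2,\qquad
\cL(X\cdot K\nu)=2\tr(K_T\Pi)-FK_{\nu\nu}+2|Z|^2 .
\end{equation}
The first two are immediate. For the third, extend $h$ to $\xi\in\mathbb R^3$ with degree one. Then $X\cdot K\nu$ extends to $K\xi\cdot\partial h$, whose Hessian is
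\begin{equation*}
K\,\partial^2h+\partial^2h\,K+(K\xi\cdot\partial)\,\partial^2h .
\end{equation*}
The first two terms contribute $2\tr(K_T\Pi)$. The reciprocals of the nonzero eigenvalues of $\partial^2h$ add up to $|\xi|F(\xi/|\xi|)$. Differentiating this relation along $K\nu$ shows that the last term contributes $-FK_{\nu\nu}+2|Z|^2$.

The function $\psi=\dot h-X\cdot K\nu+1$ is the outward speed of the horizon relative to the ingoing light front. Equations (\ref{split}), (\ref{hdot}) and (\ref{three}) give $\cL\psi=N+|\chi|^2$. Thus $\psi=Nu+v$, where $u$ and $v$ are the even solutions of
\begin{equation}\label{uv}
\cL u=1,\qquad\cL v=|\chi|^2 .
\end{equation}
These functions depend only on the $H_i$. The divergence theorem, applied to the vector field $KX$ on $\Sigma$ and in its interior, gives $\int FX\cdot K\nu\,dA=\int F\,dA$ and $\int X\cdot K\nu\,dA=\Theta V$. Therefore
\begin{equation}\label{rates}
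\dot A=NA_u+A_v,\qquad\dot V-\Theta V=NV_u+V_v-A .
\end{equation}
Equation (\ref{hdot}) also gives $\dot h=\Theta h+(N-16\pi\rho)u$. Since $A_h=2A$, comparison with Eq.(\ref{rates}) yields
\begin{equation}\label{rel}
A_v=2\Theta A-16\pi\rho A_u .
\end{equation}

The horizon entropy is $S_A=A/4$. As in \cite{jac,ck}, the heat is the matter flux along the null normal $\ell=\partial_t-\nu$, namely
\begin{equation*}
\delta Q=dt\int T_{ab}\ell^a\ell^b\,dA=(\rho+p)A\,dt .
\end{equation*}
Whenever $A_u>0$, Eq.(\ref{rates}) takes the form of the first law
\begin{equation}\label{first}
T_A\,dS_A=\delta Q+T_A\,d_iS,\qquad T_A=\frac{A}{2\pi A_u},\qquad d_iS=\tfrac14A_v\,dt .
\end{equation}
The temperature $T_A$ is the only function of the $H_i$ for which $T_A\,dS_A-\delta Q$ is independent of the pressure. Equivalently, $1/T_A=-\pi\,\partial\ln A/\partial H$ at fixed $H_i-H$. The term $d_iS$ is sourced by the shear $\chi$, as in the local setting of \cite{egj}.

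Following \cite{wang,jamil,ss}, we assign to the enclosed fluid a temperature $T>0$ and an entropy $S_I$ through the Gibbs law $T\,dS_I=d(\rho V)+p\,dV$. Then $T\dot S_I=(\rho+p)(\dot V-\Theta V)$, and
\begin{equation}\label{gsl}
8\pi T(\dot S_I+\dot S_A)=V_uN^2+\Big[V_v+A\Big(\frac{T}{T_A}-1\Big)\Big]N+2\pi TA_v .
\end{equation}
For $\sigma=0$ we have $v=0$ and $T_A=H/2\pi$. At $T=T_A$ the right side is then the familiar FRW square.

With shear, the signs of the coefficients need proof. The maximum principle does not supply them, because $\cL1>0$. We assume $\sigma\ne0$ in the next two subsections.

\subsection{LRS Models with Arbitrary Shear}

Let $H_2=H_3$. At the instant considered, choose the unit of length so that $2H_2=1$, and put $b=H_1-H_2$. Then $\Theta=(3+2b)/2$ and $8\pi\rho=(3+4b)/4$. Thus $b>-3/4$, and $H_1\ge0$ means $b\ge-1/2$.

The horizon is a surface of revolution; see \cite{rot} for the general theory of such surfaces. On either half of it, let $r\in[0,r_e]$ be the distance from the axis and let $y(r)\in[0,1]$ be the sine of the angle between $\nu$ and the axis. Then $\kappa_1=y'$ and $\kappa_2=y/r$, and Eq.(\ref{hor}) becomes the Riccati equation $y'+y/r=F=1+by^2$. Its regular solution is
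\begin{equation}\label{bessel}
y=\frac{J_1(\sqrt b\,r)}{\sqrt b\,J_0(\sqrt b\,r)}\quad(b>0),\qquad
y=\frac{I_1(\sqrt{-b}\,r)}{\sqrt{-b}\,I_0(\sqrt{-b}\,r)}\quad(b<0).
\end{equation}
The equatorial radius $r_e$ is the first point at which $y=1$.

With $\eta=\kappa_1-\kappa_2$, the Riccati equation implies
\begin{equation}\label{ode}
r\kappa_2'=\eta,\qquad rF'=2(F-1)\frac{\kappa_1}{\kappa_2},\qquad(r^2\eta)'=r^2F' .
\end{equation}
Hence $F'$, $\eta$ and $\kappa_2'$ all have the sign of $b$ for $r>0$, and $\kappa_2(0)=1/2$. The eigenvalues of $\chi$ are $\pm(\kappa_2-H_2)$. The two sources in Eq.(\ref{uv}) are therefore
\begin{equation*}
W_u=1,\qquad W_v=2(\kappa_2-\tfrac12)^2 .
\end{equation*}
Both are positive and nondecreasing for $r>0$.

For an axisymmetric variation $\psi$, let $q_a=-\delta\ln\kappa_a$ at fixed $y$. Then $\delta r=rq_2$ and $q_1=(rq_2)'$, so $\cL\psi=W$ becomes
\begin{equation}\label{P}
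W=\kappa_1q_1+\kappa_2q_2=\cP q_2,\qquad\cP g\equiv\kappa_1rg'+Fg .
\end{equation}
Put $j=q_1+q_2$ and $n=q_1+2q_2$. From $dA=d\omega/(\kappa_1\kappa_2)$ and $V=\frac12\int ry\,dA$, we find
\begin{equation}\label{jn}
A_\psi=\int j\,dA,\qquad V_\psi=\tfrac12\int ry\,n\,dA,\qquad\kappa_1j=W+\eta q_2 .
\end{equation}

Unlike $\cL$, the operator $\cP$ has a comparison principle: \emph{if $g$ is bounded and $\cP g\ge0$, then $g\ge0$}. This holds because the integrating factor $\exp\int F\,dr/(\kappa_1r)$ tends to zero at $r=0$. In particular, $q_2\ge0$ for both sources. Substitution with the help of Eq.(\ref{ode}) gives $\cP(F/\kappa_1)=2$ and $\cP(\kappa_2^2/\kappa_1)=2\kappa_2-2\kappa_2^2$. Consequently,
\begin{equation}\label{explicit}
q_2^u=\frac{F}{2\kappa_1},\qquad q_2^v=\frac{F/4-\kappa_2^2}{\kappa_1}.
\end{equation}

\paragraph{Signs of the coefficients.}
If $b<0$, then $W/F$ is nondecreasing, so $\cP(W/F)\ge W$. For both sources,
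\begin{equation}\label{pro}
0\le q_2\le W/F\le q_1\qquad(b<0).
\end{equation}
If $b>0$, then $\cP(1/F)\le1$. Moreover, $rW_v/\kappa_2$ is nondecreasing, so $\cP(W_v/\kappa_2)\ge W_v$ and $\kappa_2q_2^v\le W_v$. It follows that
\begin{equation}\label{obl}
q_1^u\le1/F\le q_2^u,\qquad q_1^v\ge0\qquad(b>0).
\end{equation}
For $r>0$ we have $n\ge j>0$, by Eq.(\ref{pro}) when $b<0$ and by Eq.(\ref{jn}) when $b>0$. Thus $A_u$, $V_u$, $A_v$ and $V_v$ are all positive.

\paragraph{Bounds on the temperature.}
Write $\mu=A_u/A=1/(2\pi T_A)$. Equation (\ref{rel}) and $A_v>0$ give
\begin{equation}\label{mu}
\mu<\frac{\Theta}{8\pi\rho}=\frac{6+4b}{3+4b}.
\end{equation}
In the other direction, Eqs.(\ref{P}), (\ref{pro}) and (\ref{obl}) give $Fj_u=2-\eta(q_1^u-q_2^u)\ge2$. From Eq.(\ref{ode}),
\begin{equation*}
r(\kappa_1\kappa_2)'=2(F-1)\kappa_1+\eta^2 .
\end{equation*}
This is nonnegative for $b>0$. For $b<0$, the inequality $q_2^u\le1/F$ reads $F^2\le2\kappa_1$. Then $2(1-F)\kappa_1\ge F|\eta|\ge\eta^2$, so the expression is nonpositive.

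In both cases $F$ and $1/(\kappa_1\kappa_2)$ are oppositely monotone. Chebyshev's integral inequality on $S^2$ gives $\int F\,dA\le2HA$. By the Cauchy--Schwarz inequality,
\begin{equation}
\mu\ge\frac1A\int\frac2F\,dA\ge\frac{2A}{\int F\,dA}\ge\frac1H .
\end{equation}

\paragraph{Arbitrary equation of state.}
At $T=T_A$, the right side of Eq.(\ref{gsl}) equals
\begin{equation*}
\int\Big[\tfrac12ry\,(n_uN^2+n_vN)+\frac{j_v}{\mu}\Big]dA .
\end{equation*}
Since $ry=y^2/\kappa_2\le1/\kappa_2$, the integrand is nonnegative for every real $N$ provided that
\begin{equation}\label{disc}
\mu\,n_v^2\le8\kappa_2n_uj_v .
\end{equation}

Let $b>0$. Then $\mu\le2$ by Eq.(\ref{mu}) and $n_v\le2j_v$ by Eq.(\ref{obl}). It suffices to show $j_v\le\kappa_2n_u$. As $0\le\eta\le\kappa_1$, Eqs.(\ref{jn}) and (\ref{explicit}) give
\begin{equation*}
\kappa_1n_u\ge1+\frac F2,\qquad
\kappa_1j_v\le W_v+\kappa_1q_2^v=\kappa_2^2-2\kappa_2+\frac12+\frac F4 .
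\end{equation*}
Using $F\ge2\kappa_2\ge1$, we obtain
\begin{equation*}
\kappa_1(\kappa_2n_u-j_v)\ge3\kappa_2-\kappa_2^2-\frac12+\frac F4(2\kappa_2-1)\ge\frac{5\kappa_2-1}{2}>0 .
\end{equation*}

Let $-1/2\le b<0$. Then $\mu\le4$, $F\ge1/2$ and $F/2\le\kappa_2\le1/2$. Hence $\kappa_1j_v\le W_v\le(1-F)^2/2\le F^2/2$. Equation (\ref{pro}) gives $n_v\le3j_v/2$ and $n_u\ge3q_2^u=3F/(2\kappa_1)$. Therefore
\begin{equation*}
\mu n_v^2\le9j_v^2\le\frac{9F^2}{2\kappa_1}j_v\le\frac{6F^2}{\kappa_1}j_v\le8\kappa_2n_uj_v .
\end{equation*}
So Eq.(\ref{disc}) holds whenever $H_1\ge0$.

\paragraph{Failure at the Hubble temperature.}
Take $T=H/2\pi$ and $b>0$. The inequality $q_2^v\ge0$ reads $\kappa_2(\kappa_2-\frac12)\le\eta/4$. It implies $\kappa_2\le(1+\eta)/2$, and hence $\kappa_1\le(1+3\eta)/2$. Since $q_2^u\ge1/2$, we get $j_u\ge(1+\eta/2)/\kappa_1\ge1/3$. The coefficient of $N$ in Eq.(\ref{gsl}) is therefore at least $A(H/3-1)$.

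On the other hand, $q_1^u\le1$ and $q_2^u\le1$ give $V_u\le\frac32r_eA$, and Eq.(\ref{rel}) gives $A_v\le6HA$. For $H>3$, the discriminant of Eq.(\ref{gsl}) is thus at least
\begin{equation*}
A^2\big[(H/3-1)^2-36\,r_eH^2\big].
\end{equation*}
As $b\to\infty$ we have $H\to\infty$. Also $r_e\to0$, because $\sqrt b\,r_e$ lies below the first zero of $J_0$. The discriminant becomes positive, and the total entropy decreases for an interval of negative $N$. Each such $N$ occurs in a solution of Eqs.(\ref{con}) and (\ref{ev}) with constant $p/\rho$ and the given initial $H_i$. We collect these conclusions.

\begin{result}
In every expanding anisotropic LRS BI model with $\rho>0$, the first law (\ref{first}) holds with $d_iS>0$ and
\begin{equation*}
\frac{4\rho}{3H}<T_A\le\frac{H}{2\pi}.
\end{equation*}
\begin{enumerate}
\item[(a)] If $\rho+p\ge0$, the horizon area strictly increases, and the GSLT holds for every $T\ge T_A$, including $T=H/2\pi$.
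\item[(b)] If $H_1\ge0$, the GSLT holds at $T=T_A$ for every pressure.
\item[(c)] If $H_1/H_2$ is sufficiently large, the GSLT fails at $T=H/2\pi$ for some $p<-\rho$.
\end{enumerate}
\end{result}

The term $d_iS$ cannot be removed by choosing another temperature. For $p=-\rho$ no heat crosses the horizon, yet $S_A$ grows.

\subsection{Triaxial Models}

We now drop rotational symmetry. Choose units with $H=1$ and assume
\begin{equation*}
\max H_i-\min H_i\le1/10 .
\end{equation*}
Then $|F-2|\le1/15$ and $\sigma^2\le1/300$.

Let $\langle\cdot\rangle$ denote the mean over $S^2$, and let $\|f\|^2=\langle f^2\rangle$. For a symmetric $2\times2$ tensor $M$, let $[M]$ be the absolute difference of its eigenvalues, which is a seminorm. We order the curvatures so that $\eta=\kappa_1-\kappa_2=[\Pi]$. We have $[K_T]\le0.1$, and averaging polynomials over $S^2$ gives
\begin{equation}\label{avg}
k^2\equiv\|[K_T]\|^2=\tfrac85\sigma^2,\qquad\|F-2\|^2=\tfrac4{15}\sigma^2=\tfrac16k^2 .
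\end{equation}

\paragraph{Pointwise control of the shape.}
Simons' identity $\Delta\Pi=\nabla^2F+F\Pi^2-|\Pi|^2\Pi$ on $\Sigma$, together with $\nabla F=-2\Pi Z$, gives
\begin{equation*}
(\Delta+2Z\cdot\nabla)\Pi=-2\Pi(K_T-K_{\nu\nu}I)\Pi+F\Pi^2-|\Pi|^2\Pi .
\end{equation*}
Contract this with the traceless part of $\Pi$ at a positive maximum of $\eta$. The left side is then nonpositive. In a principal frame of $\Pi$, this yields
\begin{equation*}
\kappa_1\kappa_2\,\eta\le\kappa_2^2(K_{11}-K_{22})+(\kappa_1^2-\kappa_2^2)(K_{11}-K_{\nu\nu})\le0.1\,\kappa_1^2 .
\end{equation*}
Thus $\eta\le0.1(F+\eta)/(F-\eta)$ at that point. This excludes $\max\eta=0.12$, for which the right side is below $0.114$. Deforming $K$ linearly from the identity, we conclude by continuity that $\eta<0.12$ everywhere.

With $\lambda=(\kappa_1^2-\kappa_2^2)/|\Pi|^2$, it follows that
\begin{equation}\label{num}
\begin{gathered}
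0.91\le1/\kappa_a\le1.11,\qquad0.46\le|\Pi|^{-2}\le0.54,\qquad\kappa_1\kappa_2\le1.07,\\
\eta/F\le0.0621,\qquad0\le\lambda\le1.035\,\eta\le0.125 .
\end{gathered}
\end{equation}
Along a great semicircle starting at $\nu$, evenness gives $2h(\nu)=\int_0^\pi(h''+h)\sin\theta\,d\theta$. Here $h''+h$ lies between the principal radii, so $0.91\le h\le1.11$ as well.

\paragraph{Mean square control of the shear.}
Expand an even function $\psi$ in spherical harmonics $\psi_l$ and let $\tau=\tr s(\psi)$. By Bochner's formula,
\begin{align*}
\|[s(\psi)]\|^2&=\sum_{l\ge2}(l-1)l(l+1)(l+2)\|\psi_l\|^2,\\
\|\tau-\langle\tau\rangle\|^2&=\sum_{l\ge2}(l-1)^2(l+2)^2\|\psi_l\|^2 .
\end{align*}
This gives an estimate of Cordes type, valid for any constant $C$:
\begin{equation}\label{cordes}
\|[s(\psi)]\|\le\sqrt{3/2}\;\|\tau-C\| .
\end{equation}
For $\psi=h$, Eq.(\ref{hor}) can be written as $\tau=4/F+(\eta/F)[s(h)]$. Taking $C=2$ and using Eqs.(\ref{avg}) and (\ref{num}), we find
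\begin{equation*}
\|[s(h)]\|\le\tfrac{15}{29}k+0.0621\sqrt{3/2}\,\|[s(h)]\| .
\end{equation*}
Hence $\|[s(h)]\|\le0.56k$. Since $\eta=\kappa_1\kappa_2[s(h)]$, we get $\|\eta\|\le0.6k$.

Put $\epsilon=\|[\chi]\|^2$. The triangle inequality gives $0.4k\le\sqrt\epsilon\le1.6k$. Therefore
\begin{equation}\label{eps}
\|\eta\|\le1.5\sqrt\epsilon,\qquad\sigma^2\le4\epsilon,\qquad0<\epsilon\le0.014,\qquad[\chi]\le0.22 .
\end{equation}

\paragraph{The coefficients.}
In a principal frame, let $\zeta=s(\psi)_{11}-s(\psi)_{22}$. The equation $\cL\psi=W$ reads
\begin{equation*}
\tau=w-\lambda\zeta,\qquad w=2W/|\Pi|^2 .
\end{equation*}
Since $|\zeta|\le[s(\psi)]$ and $\lambda\le0.125$, Eq.(\ref{cordes}) implies $\|\zeta\|\le1.45\|w-C\|$. The cofactor tensor of $s(h)$ is divergence free, so integration by parts turns Eq.(\ref{var}) into
\begin{equation}\label{AV}
\frac{A_\psi}{4\pi}=\langle h\tau\rangle,\qquad
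\frac{V_\psi}{4\pi}=\frac14\Big\langle h\Big[\Big(\frac1{\kappa_1}+\frac1{\kappa_2}\Big)\tau+\frac{\eta\,\zeta}{\kappa_1\kappa_2}\Big]\Big\rangle .
\end{equation}

For $\psi=v$ we have $w=[\chi]^2/|\Pi|^2\ge0$. Taking $C=0$ gives
\begin{gather*}
0.46\epsilon\le\langle w\rangle\le0.54\epsilon,\qquad
\|\zeta\|\le1.45(0.54)(0.22)\sqrt\epsilon\le0.173\sqrt\epsilon,\\
\langle|\lambda\zeta|\rangle\le1.035(1.5)(0.173)\epsilon\le0.27\epsilon .
\end{gather*}
In particular $\langle|\tau|\rangle\le0.81\epsilon$. Equation (\ref{AV}) now yields
\begin{gather}
0.1\epsilon\le\big[0.91(0.46)-1.11(0.27)\big]\epsilon\le\frac{A_v}{4\pi}\le0.9\epsilon,\label{Av}\\
\frac{|V_v|}{4\pi}\le\frac{1.11}{4}\big[2.22(0.81)+1.24(1.5)(0.173)\big]\epsilon\le0.6\epsilon .
\end{gather}
For $\psi=u$ we have $|w-1|\le0.08$, so $\|\zeta\|\le0.12$ and
\begin{equation}
\frac{V_u}{4\pi}\ge\frac14\Big[0.91(1.82)(0.92)-1.11\big(2.22(0.125)+0.15\big)(0.12)\Big]\ge0.36 .
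\end{equation}
Finally, Eq.(\ref{rel}) gives
\begin{equation*}
A_u-A=\frac{\sigma^2A-A_v/2}{3-\sigma^2},
\end{equation*}
while Eq.(\ref{bounds}) gives $1\le A/4\pi\le1.002$. By Eqs.(\ref{eps}) and (\ref{Av}), $|A_u-A|/4\pi\le1.4\epsilon<0.02$. Thus $A_u>0$ and $2\pi T_A\ge0.98$.

Let $T$ lie between $T_A$ and $1/2\pi$. Then $|A(T/T_A-1)|\le|A_u-A|$, so the coefficient of $N$ in Eq.(\ref{gsl}) is at most $4\pi(2\epsilon)$ in modulus. The discriminant, divided by $(4\pi)^2$, is at most
\begin{equation*}
4\epsilon^2-4(0.36)(0.98)(0.1)\epsilon<4\epsilon(\epsilon-0.035)<0 .
\end{equation*}
The quadratic (\ref{gsl}) is therefore positive for every $N$. Restoring units, we arrive at the following.

\begin{result}
Suppose $0<\max H_i-\min H_i\le H/10$. Then the first law (\ref{first}) holds with $T_A>0$ and $d_iS>0$, and the horizon area increases whenever $\rho+p\ge0$. For every pressure and every $T$ between $T_A$ and $H/2\pi$, endpoints included, $\dot S_I+\dot S_A>0$.
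\end{result}

\subsection{Generalized Holographic and Ricci Dark Energy}

The GHDE density used in \cite{xu,ss} is
\begin{equation}
\rho_{DE}=\frac{3c^2}{8\pi}\big[\alpha R+(1-\alpha)H^2\big],
\end{equation}
where $R$ is the Ricci scalar. The GRDE density has the same form with $\alpha=1-\beta$. When the DE pressure is isotropic, dark matter and DE together form a perfect fluid, whether or not they interact. Results 1--3 use only the total $\rho$ and $p$, so they apply for all $c$, $\alpha$ and $\beta$. In particular, every LRS solution with expanding axes obeys the first law and the GSLT at $T_A$, even during a phantom phase.

For triaxial solutions, $\max H_i-\min H_i\le2\sigma$, so Result 3 applies once $\sigma\le H/20$. Equation (\ref{ev}) gives $\sigma^2\propto(a_1a_2a_3)^{-2}$, whereas separately conserved dust has $\rho_m\propto(a_1a_2a_3)^{-1}$. If $\rho_m>0$, $\rho_{DE}\ge0$ and the volume grows without bound, then $\sigma/H\to0$. Both laws then hold at all sufficiently late times.

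Result 1 also has a holographic meaning. For the areal radius $L=\sqrt{A/4\pi}$, it reads
\begin{equation}
\Big(1-\frac{\sigma^2}{3H^2}\Big)\frac{3}{8\pi L^2}\le\rho\le\frac{3}{8\pi L^2}.
\end{equation}
On this horizon, the bound of \cite{ckn} follows from the field equations with the optimal constant $c=1$. Only isotropic expansion saturates it.

\section{Concluding Remarks}

We have studied BI thermodynamics on the marginally trapped surface of the homogeneous slices, with no ansatz for the scale factors. Its area lies between the Hubble area and the holographic value $3/(2\rho)$ for every amount of shear. In LRS models, the horizon is given by Bessel functions and the first law contains a strictly positive production term. The FRW statement that the GSLT is independent of the DE model extends to every LRS model with no contracting axis, provided that the temperature is $T_A$. With $H/2\pi$ it is false at large shear. In triaxial models whose expansion rates differ by at most $H/10$, it holds for both temperatures.

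As in the earlier literature, we have assumed the area entropy and the Gibbs law for a fluid with isotropic pressure. The temperature $T_A$ is fixed by the first law and has not been derived from quantum field theory. Two cases remain open: triaxial models outside the range of Result 3, and LRS models that have both a contracting axis and $\rho+p<0$. Result 1 and the identities (\ref{rates}) and (\ref{rel}) hold there too, but we have not proved the GSLT for them.

\end{document}
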